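\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\curl}{\nabla\times}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hc}{H(\mathrm{curl};}
\newcommand{\Hz}{H_0(\mathrm{curl};}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\tf}{\tilde f}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{On extracting the surface of a perfect conductor from a single electromagnetic wave via the time domain enclosure method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfectly conducting obstacle is probed by one electromagnetic wave, which is generated on a ball and recorded there for a finite time. We find the leading profile of the indicator function of the enclosure method for every obstacle that is $C^1$ near its first reflection points. These points may be degenerate or infinite in number, the current may have any orientation, and the receiver may differ from the source. The formula can fail for Lipschitz obstacles. We also show that the same single wave explicitly yields all the first reflection points of a Lipschitz obstacle, and an open piece of the surface of a $C^2$ obstacle. Finally, for $C^2$ obstacles we identify exactly what the data determine.

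\noindent AMS: 35R30, 35L50, 35Q61, 78A46, 78M35
\end{abstract}

\section{Introduction}

This paper asks how much of an unknown obstacle can be read off from a {\it single} electromagnetic wave recorded over a {\it finite time interval}. The setting is that of Ikehata \cite{IEM}, with less regularity.

The obstacle $D\subset\R^3$ is a nonempty bounded open set with Lipschitz boundary and connected exterior $\Omega=\R^3\setminus\overline D$. Its outer unit normal is $\nu$. We rescale time and the fields so that the constant permittivity and permeability equal $1$. Let $B=B_\eta(p)$ be an open ball with $\overline B\subset\Omega$, let $a$ be a unit vector, and let $0<T<\infty$. The fields solve
\[
\left\{
\begin{array}{ll}
\partial_tE-\curl H=f(t)\chi_B(x)a,\quad \partial_tH+\curl E=0&\text{in }\Omega\times\,]0,T[,\\
\nu\times E=0&\text{on }\partial D\times\,]0,T[,\\
E=H=0&\text{at }t=0.
\end{array}\right.\tag{1.1}
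\]
Throughout, $f\in H^1(0,T)$, $f(0)=0$, and for some $\gamma\in\R$
\[
\liminf_{\tau\to\infty}\tau^\gamma|\tf(\tau)|>0,\qquad \tf(\tau)=\int_0^Te^{-\tau t}f(t)\,dt.\tag{1.2}
\]
The solution given by Stone's theorem \cite{DL} is $C^1$ in $t$ with values in $L^2(\Omega)^6$, and continuous with values in $\Hz\Omega)\times\Hc\Omega)$.

\medskip
\noindent{\bf Problem.} Given $E$ on $B\times\,]0,T[$ for one fixed current, find as much of $\partial D$ as possible.
\medskip

The enclosure method, which originates in \cite{I1}, approaches this through an indicator function. Put $W=\int_0^Te^{-\tau t}E\,dt$, and let $V\in\Hc\R^3)$ solve $\curl\curl V+\tau^2V=\tau\tf(\tau)\chi_Ba$. For a ball $B'=B_{\eta'}(p')$ with closure in $\Omega$ and a unit vector $b$, set
\[
I(\tau;B',b)=-\tau\tf(\tau)\int_{B'}b\cdot(W-V)\,dx.
\]
The indicator function of \cite{IEM} is $I(\tau)=I(\tau;B,a)$. Write $d=\dist(p,D)$, so that $\dist(D,B)=d-\eta$. The {\it first reflector} is $\Lambda(p)=\partial D\cap\partial B_d(p)$. If $\partial D$ is $C^2$ near $q\in\Lambda(p)$, put $Q_q=d^{-1}\mathrm{Id}-S_q$, where $S_q$ is the shape operator with respect to $\nu_q$. This is the Hessian at $q$ of $|x-p|$ restricted to $\partial D$.

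Let $T>2\dist(D,B)$. Theorem 1.1 of \cite{IEM} extracts $\dist(D,B)$ from $I(\tau)$ when $\partial D$ is $C^2$. Theorem 1.2 of \cite{IEM} states that
\[
\lim_{\tau\to\infty}\frac{\tau^2e^{2\tau\dist(D,B)}}{\tf(\tau)^2}I(\tau)=\frac{\pi\eta^2}{2d^2}\sum_{q\in\Lambda(p)}\frac{|\nu_q\times a|^2}{\sqrt{\det Q_q}}\tag{1.3}
\]
under three hypotheses:

(a) $\partial D$ is $C^4$;

(b) $\Lambda(p)$ is finite and $\det Q_q>0$ on it;

(c) $\nu_q\times a\ne0$ for some $q\in\Lambda(p)$.

\noindent
In that paper, finding $\Lambda(p)$ takes infinitely many waves, and finding the Gauss and mean curvatures at a known $q\in\Lambda(p)$ takes two. It leaves open whether $\Lambda(p)$ can be constructed from one wave, and what can be done with {\it bistatic} data, that is, with $B'\ne B$.

The method was later extended to the Leontovich condition \cite{IL,IA}. The leading profile in \cite{IA} again requires (a)--(c). For the scalar wave equation, the asymptotic solutions of \cite{KK} also need smoothness and non-degeneracy. Bistatic data were treated in \cite{IB} for a sound-soft $C^2$ obstacle. There the first reflector is found from one wave by means of the maximum principle, which the Maxwell system lacks. The leading profile in \cite{IB} needs a $C^3$ boundary, non-degeneracy and an additional admissibility condition.

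We remove (b) and (c), weaken (a) to $C^1$, and answer both open questions.

\subsection{Statement of the results}

The first theorem uses only $a\cdot E$ on $B\times\,]0,T[$.

\begin{theorem}
Let $\partial D$ be Lipschitz and $T>2\dist(D,B)$.

{\rm(i)} $I(\tau)>0$ for large $\tau$, and $\tau^{-1}\log I(\tau)\to-2\dist(D,B)$ as $\tau\to\infty$.

{\rm(ii)} Fix $0<s<\eta$, and for $\omega\in S^2$ put $I_\omega(\tau)=I(\tau;B_{\eta-s}(p+s\omega),a)$. If $p+d\omega\in\partial D$, then $I_\omega(\tau)>0$ for large $\tau$ and
\[
\lim_{\tau\to\infty}\tau^{-1}\log I_\omega(\tau)=-2\dist(D,B).
\]
If $p+d\omega\notin\partial D$, then $\limsup_{\tau\to\infty}\tau^{-1}\log|I_\omega(\tau)|<-2\dist(D,B)$.
\end{theorem}

Thus (i) gives $d$, and (ii) then gives $\Lambda(p)$, from the same wave. The idea of moving a receiver ball inside the observation ball comes from \cite{IB}.

For the main theorem we need more notation. Let
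\[
\rho(\omega)=\inf\{r>0\mid p+r\omega\in D\}\in[d,\infty],\qquad\omega\in S^2.
\]
For a point $x$ write $r=|x-p|$, $r'=|x-p'|$, $\omega=(x-p)/r$ and $\omega'=(x-p')/r'$. Put
\[
\Phi=r+r',\qquad \ell=\ell(p')=\min_{\overline D}\Phi,\qquad\Lambda(p,p')=\{x\in\overline D\mid\Phi(x)=\ell\},
\]
\[
P(x)=\big(a-(a\cdot\omega)\omega\big)\cdot\big(b-(b\cdot\omega')\omega'\big)+(\omega\times a)\cdot(\omega'\times b).
\]
If the segment $[p,p']$ misses $\overline D$, then $\nabla\Phi\neq0$ on $\overline D$, so $\Lambda(p,p')\subset\partial D$.

\begin{theorem}
{\rm(i)} Let $\partial D$ be $C^1$ near $\Lambda(p)$ and $T>2\dist(D,B)$. Then for every $a$, as $\tau\to\infty$,
\[
I(\tau)=(1+o(1))\,\frac{\eta^2}{2\tau}\,\tf(\tau)^2e^{2\tau\eta}\int_{S^2}|\omega\times a|^2e^{-2\tau\rho(\omega)}\,d\omega.\tag{1.4}
\]

{\rm(ii)} Let $[p,p']\cap\overline D=\emptyset$, let $\partial D$ be $C^1$ near $\Lambda(p,p')$, and let $T>\ell-\eta-\eta'$. Then for all $a$ and $b$,
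\[
I(\tau;B',b)=\frac{\eta\eta'}2\tf(\tau)^2e^{\tau(\eta+\eta')}\left\{\int_D\frac{P\,e^{-\tau\Phi}}{rr'}\,dx+o\Big(\int_De^{-\tau\Phi}dx\Big)\right\}.\tag{1.5}
\]
\end{theorem}

These formulae justify the physical optics approximation at imaginary frequency. They allow $\Lambda(p)$ to be a curve, a spherical cap or a Cantor set. Formula (1.4) is an asymptotic equivalence even when (c) fails. It can be false for a polyhedron whose nearest point is a vertex (Remark 4.1), so $C^1$ cannot be replaced by Lipschitz.

\begin{corollary}
Under the hypotheses of Theorem 1.2(i),
\[
\lim_{\tau\to\infty}\frac{\tau e^{2\tau\dist(D,B)}}{\tf(\tau)^2}I(\tau)=\frac{\eta^2}{2d^2}\int_{\Lambda(p)}|\nu\times a|^2\,dS.\tag{1.6}
\]
If $\partial D$ is $C^2$ near $\Lambda(p)$ and {\rm(b)} holds, then {\rm(1.3)} is valid. If in addition {\rm(c)} fails, then
\[
\lim_{\tau\to\infty}\frac{\tau^3e^{2\tau\dist(D,B)}}{\tf(\tau)^2}I(\tau)=\frac{\pi\eta^2}{4d^4}\sum_{q\in\Lambda(p)}\frac{\operatorname{Trace}Q_q^{-1}}{\sqrt{\det Q_q}}.\tag{1.7}
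\]
\end{corollary}

The factor $P$ may vanish or change sign, so the main term of (1.5) can cancel. A norm over the receiver avoids this.

\begin{theorem}
Let $\partial D$ be $C^1$ and $[p,p']\cap\overline D=\emptyset$. If $T>\ell-\eta-\eta'$, then for every $a$
\[
\lim_{\tau\to\infty}\tau^{-1}\log\|W-V\|_{L^2(B')}=-(\ell-\eta-\eta').
\]
If $T\le\ell-\eta-\eta'$, the upper limit is at most $-T$.
\end{theorem}

Take $p'\in B$ and $\eta'=\eta-|p-p'|$, so that $B'\subset B$. By Theorem 1.3, the data of the Problem give the open set
\[
B_T=\{p'\in B\mid\ell(p')<T+2\eta-|p-p'|\}
\]
and the Lipschitz function $\ell$ on it.

\begin{corollary}
Let $\partial D$ be $C^1$ and $T>2\dist(D,B)$. If $\ell$ is differentiable at $p'\in B_T$ and $n=-\nabla\ell(p')$, then
\[
q(p')=p'+\frac{\ell(p')^2-|p-p'|^2}{2\{\ell(p')+n\cdot(p'-p)\}}\,n\tag{1.8}
\]
belongs to $\partial D$. If $\partial D$ is $C^2$, these points cover a neighbourhood of $\Lambda(p)$ in $\partial D$.
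\end{corollary}

So one wave reconstructs an open piece of the surface, and with it the whole shape operator at every first reflection point. No point of $\partial D$ has to be known beforehand.

The last theorem shows how far any method can go. For an open set $O\supset\overline B$, let $g_O(x)\in[0,\infty]$ be the infimum of the lengths of polygonal paths in $O$ from $B$ to $x$. Put $M(O)=\{x\in O\mid g_O(x)<T/2\}$.

\begin{theorem}
Let $D_1,D_2$ be obstacles with $C^2$ boundaries and exteriors $\Omega_1,\Omega_2\supset\overline B$. Let $E_1,E_2$ be their electric fields for the same current. Then $E_1=E_2$ on $B\times\,]0,T[$ if and only if $M(\Omega_1)=M(\Omega_2)$.
\end{theorem}

Hence the data determine the surface up to geodesic distance $T/2$ from $B$, including its shadowed part, and nothing beyond. This theorem is not constructive. Combining unique continuation with an energy argument is classical for the scalar wave equation; see \cite{Is,BPD}. What is added here is the exact time and the Maxwell case.

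The paper is arranged as follows. Section 2 proves a weighted estimate of Agmon type \cite{Ag} and represents the indicator function. Weights built from $(r-r')/2$ take the place of the maximum principle and lead to Theorem 1.1 in Section 3. Theorem 1.2 is proved in Section 4. Like \cite{IEM}, we follow Lax and Phillips \cite{LP} in reflecting the incident field across $\partial D$. The difference is that we pull back both $E$ and $H$ as $1$-forms and work with the first order system. The reflection is then differentiated only once, and no bound on the Jacobian matrix of a field is needed. Such bounds are the reason for (b) and (c) in \cite{IEM}. Sections 5 and 6 treat Theorems 1.3 and 1.4.

\section{Preliminary facts}

Below $\tau\ge1$, and $c,C$ are positive constants independent of $\tau$. For a pair $X=(X_1,X_2)$ of real vector fields put
\[
\cL X=(\tau X_1-\curl X_2,\ \tau X_2+\curl X_1).
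\]

\subsection{The incident and reflected fields}

Let $v=e^{-\tau r}/r$ and $z=1/(\tau r)$. Define the dipole field $F=(u,h)$ by
\[
\begin{aligned}
u&=v\{(1+z+z^2)(a-(a\cdot\omega)\omega)-2z(1+z)(a\cdot\omega)\omega\},\\
h&=v(1+z)\,\omega\times a.
\end{aligned}\tag{2.1}
\]
That is, $u=va-\tau^{-2}\nabla\nabla\cdot(va)$ and $h=-\tau^{-1}\curl u$, so $\cL F=0$ away from $p$. Let $\mathcal V\in\Hc\R^3)^2$ solve $\cL\mathcal V=(\chi_Ba,0)$. Then $V=\tf\,\mathcal V_1$. By the mean value theorem, as in \cite[Section 2.1]{IEM},
\[
\mathcal V=KF\ \text{ outside }\overline B,\qquad K=\frac{\tau\eta\cosh\tau\eta-\sinh\tau\eta}{\tau^2}\sim\frac{\eta e^{\tau\eta}}{2\tau}.\tag{2.2}
\]
On compact sets not containing $p$, (2.1) gives
\[
c(|\omega\times a|+\tau^{-1})\le e^{\tau r}|u|\le e^{\tau r}|F|\le C(|\omega\times a|+\tau^{-1}).\tag{2.3}
\]
Since $\partial D$ is Lipschitz, we also have
\[
|D\cap B_{1/\tau}(q)|\ge c\tau^{-3}\qquad(q\in\partial D).\tag{2.4}
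\]
The Lax--Milgram theorem gives a unique $G=(w,m)\in\Hc\Omega)^2$ with $\cL G=0$ in $\Omega$ and $\nu\times w=\nu\times u$ on $\partial D$. The objects $F'=(u',h')$, $G'=(w',m')$, $\mathcal V'$ and $K'$ are defined in the same way from $B'$ and $b$.

We use two standard facts about $H(\mathrm{curl})$; see \cite[Chapter 3]{Mo}. The first is Green's formula. The pairing $[A,A']=\int_{\partial D}\nu\cdot(A\times A')\,dS$ depends only on tangential traces. It equals the integral of $A'\cdot\curl A-A\cdot\curl A'$ over $D$ for fields on $D$, and minus that integral over $\Omega$ for fields on $\Omega$. Hence, for $X\in\Hc D)^2$ and $Y\in\Hc\Omega)^2$,
\[
\begin{aligned}
{}[u',X_2]&=-\int_D\{\tau X\cdot F'-(\cL X)_1\cdot u'\}\,dx,\\
[u',Y_2]&=\int_\Omega\{\tau Y\cdot G'-(\cL Y)_1\cdot w'\}\,dx.
\end{aligned}\tag{2.5}
\]
In particular,
\[
[u',h]=[u,h']=-\tau\int_DF\cdot F'\,dx,\qquad[u',m]=\tau\int_\Omega G\cdot G'\,dx.\tag{2.6}
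\]

The second fact concerns a bi-Lipschitz map $\Theta$ with Jacobian matrix $\Theta'$. The pull-back $A^\Theta=(\Theta')^T(A\circ\Theta)$ preserves $H(\mathrm{curl})$, and
\[
\curl A^\Theta=(\det\Theta')(\Theta')^{-1}\big((\curl A)\circ\Theta\big).\tag{2.7}
\]
If $\Theta$ fixes a piece of $\partial D$ pointwise and exchanges its sides, then $A^\Theta$ and $A$ have the same tangential trace there. Apply this, with a partition of unity, to the reflections $(x',x_3)\mapsto(x',2\phi(x')-x_3)$ in the local graphs $x_3=\phi(x')$ of $\partial D$. This gives a bounded operator $\mathsf E:\Hc D)\to\Hc\Omega)$ which preserves tangential traces and is also bounded for the $L^2$ norms.

\subsection{A weighted estimate}

Write $\|X\|_{\psi,O}=\|e^{\tau\psi}X\|_{L^2(O)}$ and $N_{\psi,O}(X)=\|X\|_{\psi,O}+\tau^{-1}\|\cL X\|_{\psi,O}$.

\begin{lemma}
Let $\psi$ be bounded and Lipschitz on $\R^3$, with $|\nabla\psi|\le\theta<1$. Let $X\in\Hc D)^2$ and $Y\in\Hc\Omega)^2$ satisfy $\nu\times X_1=\nu\times Y_1$. Then
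\[
(1-\theta)\|Y\|_{\psi,\Omega}\le C\{N_{\psi,D}(X)+\tau^{-1}\|\cL Y\|_{\psi,\Omega}\},
\]
where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
First let $\nu\times Y_1=0$. The divergence of $e^{2\tau\psi}Y_1\times Y_2$ then has integral zero over $\Omega$. Therefore
\[
\int_\Omega e^{2\tau\psi}Y\cdot\cL Y\,dx=\tau\int_\Omega e^{2\tau\psi}\{|Y|^2-2\nabla\psi\cdot(Y_1\times Y_2)\}\,dx\ge\tau(1-\theta)\|Y\|_{\psi,\Omega}^2,
\]
which gives the claim. In general put $A=e^{-\tau\psi}\mathsf E(e^{\tau\psi}X_1)$. Since $\curl X_1=(\cL X)_2-\tau X_2$, the two bounds for $\mathsf E$ give $N_{\psi,\Omega}((A,0))\le CN_{\psi,D}(X)$. Apply the first case to $Y-(A,0)$.
\end{proof}

\subsection{A representation of the indicator function}

Define
\[
\cB=\int_DF\cdot F'\,dx+\int_\Omega G\cdot G'\,dx.
\]
Formula (2.8) below is a first order version of Proposition 3.1 in \cite{IEM} and Proposition 2.1 in \cite{IB}.

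\begin{proposition}
As $\tau\to\infty$,
\begin{align}
I(\tau;B',b)&=\frac{\eta\eta'}4(1+o(1))\,\tf^{\,2}e^{\tau(\eta+\eta')}\,\cB+O(e^{-\tau T}),\tag{2.8}\\
\|W-V\|_{L^2(B')}&=O(e^{-\tau(\ell-\eta-\eta')}+e^{-\tau T}),\tag{2.9}\\
\|W-V\|_{L^2(\Omega)}&=O(e^{-\tau\dist(D,B)}+e^{-\tau T}).\tag{2.10}
\end{align}
\end{proposition}

\begin{proof}
The pair $Y=\int_0^Te^{-\tau t}(E,H)\,dt-\tf\,\mathcal V+K\tf G$ satisfies $\nu\times Y_1=0$ and $\cL Y=-e^{-\tau T}(E,H)|_{t=T}$. Lemma 2.1 with $\psi=0$ and $X=0$ gives
\[
\|W-V+K\tf w\|_{L^2(\Omega)}=O(\tau^{-1}e^{-\tau T}).\tag{2.11}
\]
Green's formula on $\Omega$ gives
\[
K'[u',m]=\tau\int_\Omega\mathcal V'\cdot G\,dx,\qquad K'[u,h']=\tau\int_\Omega\mathcal V'\cdot G\,dx-\int_{B'}b\cdot w\,dx.
\]
By (2.6), $\int_{B'}b\cdot w\,dx=\tau K'\cB$. Hence $I(\tau;B',b)=\tau^2KK'\tf^{\,2}\cB+O(e^{-\tau T})$, and (2.2) gives (2.8).

Next take $\psi=(1-\tau^{-1})\max(\ell-r',0)$. On $D$ we have $\psi\le r$, so $\|F\|_{\psi,D}\le C$. Lemma 2.1 with $X=F$ and $Y=G$ gives $\|G\|_{\psi,\Omega}\le C\tau$. On $B'$ we have $\tau\psi\ge(\tau-1)(\ell-\eta')$, so (2.9) follows from (2.11) and (2.2). The choice $\psi=0$ gives (2.10) in the same way.
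\end{proof}

\section{Proof of Theorem 1.1}

If $B'=B$ and $b=a$, then $\cB\ge\int_D|F|^2dx\ge c\tau^{-5}e^{-2\tau d}$ by (2.3) and (2.4). Together with (1.2), (2.8) and (2.9), this proves (i).

For (ii), denote the given direction by $\omega_0$. Put $p'=p+s\omega_0$, $\eta'=\eta-s$, $b=a$ and $q=p+d\omega_0$. On $\overline D$ we have $\Phi\ge2r-s\ge2d-s$, and $\Phi=2d-s$ is possible only at $q$. Note that $2d-s-\eta-\eta'=2\dist(D,B)$.

If $q\notin\partial D$, then $\ell>2d-s$ and (2.9) gives the assertion. Let $q\in\partial D$, so that $\ell=2d-s$. By (1.2), (2.8) and (2.9), it suffices to prove that for large $\tau$
\[
\cB\ge c\tau^{-5}e^{-\tau\ell}.\tag{3.1}
\]

\noindent{\it Step 1. A weight with small gradient.}
The function $\psi_0=(r-r')/2$ satisfies $|\psi_0|\le s/2=\psi_0(q)$. By the law of cosines,
\[
|\nabla\psi_0|^2=\frac{(s-2\psi_0)(s+2\psi_0)}{4rr'}.
\]
Fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to $0$ on $B$ and to $1$ on $\overline D$. For $0<\delta<1$ put
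\[
\psi=s/2-\delta+\chi\max(\psi_0-s/2+\delta,0).
\]
Then $|\nabla\psi|\le\theta:=C\sqrt\delta$, with $C$ independent of $\delta$. We take $\delta$ so small that $\theta\le1/2$.

On $\overline D$ we have $\psi=\max(\psi_0,s/2-\delta)$. Hence, on $\overline D$,
\[
r-\psi=\min(\Phi/2,\ r-s/2+\delta),\qquad r'+\psi\ge\Phi/2.
\]
Both functions equal $\Phi/2$ near $q$ and exceed $\ell/2$ on $\overline D\setminus\{q\}$. By (2.3) and (2.4),
\[
A:=\|F\|_{\psi,D}\ge c\tau^{-5/2}e^{-\tau\ell/2}.\tag{3.2}
\]
Moreover, outside any neighbourhood of $q$, the fields $e^{\tau\psi}F$ and $e^{-\tau\psi}F'$ on $D$ are exponentially smaller than $A$.

\medskip
\noindent{\it Step 2. Comparison of the incident fields.}
There is $\lambda>0$ such that, for $x$ near $q$ and large $\tau$,
\[
|e^{\tau r'}F'-\lambda e^{\tau r}F|\le C(|x-q|+\tau^{-1})\,e^{\tau r}|F|.\tag{3.3}
\]
If $\omega_0\times a\ne0$, this follows from (2.1) and (2.3) with $\lambda=d/(d-s)$, because $\omega=\omega'$ at $q$. If $\omega_0=\pm a$, then $y:=(x-p)\times a=(x-p')\times a$, and
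\[
r^2e^{\tau r}F=\big(-(1+z+z^2)\,\omega\times y-2\tau^{-1}(1+z)(a\cdot\omega)\omega,\ (1+z)y\big).
\]
The primed field has the same expression with the same $y$. The two expressions differ by $O((|x-q|+\tau^{-1})(|y|+\tau^{-1}))$. By (2.3), this gives (3.3) with $\lambda=d^2/(d-s)^2$.

Put $X=e^{-\tau\psi}F'-\lambda e^{\tau\psi}F$. Step 1 and (3.3) give $\|X\|_{L^2(D)}=o(A)$. In particular, $\|F'\|_{-\psi,D}\le(\lambda+1)A$ for large $\tau$.

\medskip
\noindent{\it Step 3. Comparison of the reflected fields.}
In this step $C$ is independent of $\delta$. Lemma 2.1 with the weights $\pm\psi$ gives $\|G\|_{\psi,\Omega}+\|G'\|_{-\psi,\Omega}\le CA$. Put $Y=e^{-\tau\psi}G'-\lambda e^{\tau\psi}G$, so that $\nu\times Y_1=\nu\times X_1$.

If $\cL Z=0$, then $|\cL(e^{\pm\tau\psi}Z)|\le\tau\theta e^{\pm\tau\psi}|Z|$. So the $L^2$ norms of $\cL X$ and $\cL Y$ are at most $C\tau\theta A$. Lemma 2.1 with weight $0$ now gives $\|Y\|_{L^2(\Omega)}\le(C\theta+o(1))A$. Therefore
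\[
\begin{aligned}
\cB&=\lambda A^2+\lambda\|G\|_{\psi,\Omega}^2+\int_De^{\tau\psi}F\cdot X\,dx+\int_\Omega e^{\tau\psi}G\cdot Y\,dx\\
&\ge(\lambda-C\theta-o(1))A^2.
\end{aligned}
\]
Fix $\delta$ with $C\theta<\lambda/2$. Then (3.2) gives (3.1). \hfill$\Box$

\section{Proof of Theorem 1.2}

The theorem rests on the fact that the two integrals in $\cB$ agree asymptotically.

\subsection{Reflection across a $C^1$ surface}

\begin{proposition}
Let $\partial D$ be $C^1$ near a compact set $\Gamma\subset\partial D$. Let $\psi$ satisfy $|\psi(x)-\psi(y)|\le\theta|x-y|$ on $\overline D$, with $\theta<1$. For every small $\varepsilon>0$ there is a neighbourhood $\mathcal N$ of $\Gamma$ in $\R^3$ such that, for large $\tau$,
\[
\Big|\int_\Omega G\cdot G'dx-\int_DF\cdot F'dx\Big|\le C\big(\varepsilon\|F\|_{\psi,D}+\|F\|_{\psi,D\setminus\mathcal N}\big)\|F'\|_{-\psi,D}.
\]
The constant $C$ depends only on $D$ and $\theta$.
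\end{proposition}

\begin{proof}
Constants that depend on $\varepsilon$ are written $C_\varepsilon$. Let $\Gamma_t$ denote the open $t$-neighbourhood of $\Gamma$.

\medskip
\noindent{\it Step 1. The reflection.}
Choose a smooth vector field $n$ with $|n-\nu|<\varepsilon$ on $\partial D$ near $\Gamma$. The $C^1$ map $(y,t)\mapsto y+tn(y)$ is injective on $\Gamma\times\{0\}$ and has invertible differential there. So there are a neighbourhood $S$ of $\Gamma$ in $\partial D$ and $t_0>0$ such that it maps $S\times\,]-t_0,t_0[$ diffeomorphically onto an open set $O$. After shrinking, $t>0$ corresponds to $\Omega$ and $t<0$ to $D$. Define a $C^1$ involution of $O$ by
\[
\Theta(y+tn(y))=y-tn(y).
\]
On $\Gamma$ we have
\[
\Theta'=\mathrm{Id}-\frac{2\,n\otimes\nu}{n\cdot\nu}=\mathrm{Id}-2\nu\otimes\nu+O(\varepsilon).
\]
By continuity there is $t_1>0$ such that $\Gamma_{2t_1}\subset O$ and, at each point of $\Gamma_{2t_1}$, $\Theta'$ is within $C\varepsilon$ of an orthogonal matrix of determinant $-1$. On this set,
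\[
|\Theta'|\le1+C\varepsilon,\qquad(\det\Theta')(\Theta')^{-1}=-(\Theta')^T+O(\varepsilon).\tag{4.1}
\]

\noindent{\it Step 2. The reflected weight.}
Let $t_2=\varepsilon t_1$. Define $\pi$ as the identity on $\overline D$ and as $\Theta$ on $\Omega\cap\Gamma_{t_2}$. We claim that $|\pi x-\pi y|\le(1+C\varepsilon)|x-y|$. We may assume $y\in\Omega\cap\Gamma_{t_2}$.

If $|x-y|<t_1$, the segment $[x,y]$ lies in $\Gamma_{2t_1}$ and the claim follows from (4.1). (When $x\in\overline D$, split the segment at a point of $\partial D$.) If $|x-y|\ge t_1$, it follows because $\pi$ moves points by at most $Ct_2$.

Thus, for small $\varepsilon$, the function $\psi\circ\pi$ has Lipschitz constant at most $(1+\theta)/2$. By McShane's theorem and truncation, it extends to a bounded function on $\R^3$ with the same constant. We call this extension $\psi$. It satisfies $\psi=\psi\circ\Theta$ on $\Omega\cap\Gamma_{t_2}$.

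\medskip
\noindent{\it Step 3. The reflected field.}
Take $\chi\in C_0^\infty(\Gamma_{t_2/2})$ with $0\le\chi\le1$ and $\chi=1$ on a neighbourhood $\mathcal N$ of $\Gamma$. For a field $A$ on $D$, let $A^*=(\chi A)^\Theta$ on $\Omega\cap O$, extended by zero to $\Omega$. This field vanishes outside $\Gamma_{t_2}$ and has the tangential trace of $\chi A$. By (2.7) and (4.1),
\[
|\curl A^*+(\curl A)^*|\le(C\varepsilon|\curl A|+C_\varepsilon|A|)\circ\Theta.
\]
Put $F^*=(u^*,-h^*)$. Since $\curl u=-\tau h$ and $\curl h=\tau u$, we get
\[
|\cL F^*|\le(C\varepsilon\tau+C_\varepsilon)\,|F|\circ\Theta
\]
on the support of $F^*$. Step 2 and a change of variables then give $\|\cL F^*\|_{\psi,\Omega}\le C\varepsilon\tau\|F\|_{\psi,D}$ for large $\tau$.

Let $X=(1-\chi)F$, $Y=G-F^*$ and $R=\varepsilon\|F\|_{\psi,D}+\|F\|_{\psi,D\setminus\mathcal N}$. For large $\tau$ we have $N_{\psi,D}(X)\le CR$. Since $\nu\times Y_1=\nu\times X_1$, Lemma 2.1 gives $N_{\psi,\Omega}(Y)\le CR$. The same lemma gives $\|G'\|_{-\psi,\Omega}\le C\|F'\|_{-\psi,D}$.

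The tangential traces of $Y_2=m+h^*$ and $X_2=(1-\chi)h$ add up to that of $m+h$. So, by (2.6),
\[
\tau\Big(\int_\Omega G\cdot G'dx-\int_DF\cdot F'dx\Big)=[u',Y_2]+[u',X_2].
\]
By (2.5), the right-hand side is at most $C\tau R\|F'\|_{-\psi,D}$ in absolute value.
\end{proof}

\subsection{Proof of (1.5)}

Take $\psi=(r-r')/2$. We first check that its Lipschitz constant on $\overline D$ is less than $1$. For nearby points this holds because $|\nabla\psi|=|\omega-\omega'|/2<1$ off $[p,p']$. For the remaining pairs it holds by compactness. Indeed, $\psi(x)-\psi(y)=|x-y|>0$ forces $y\in[p,x]$ and $x\in[y,p']$, hence $x,y\in[p,p']$.

On $D$, both $e^{\tau\psi}|F|$ and $e^{-\tau\psi}|F'|$ are at most $Ce^{-\tau\Phi/2}$. By (2.4),
\[
\int_De^{-\tau\Phi}dx\ge c\tau^{-3}e^{-\tau\ell}.\tag{4.2}
\]
The part of this integral outside any neighbourhood of $\Lambda(p,p')$ is exponentially smaller. Apply Proposition 4.1 with $\Gamma=\Lambda(p,p')$. Since $\varepsilon$ is arbitrary,
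\[
\cB=2\int_DF\cdot F'\,dx+o\Big(\int_De^{-\tau\Phi}dx\Big).
\]
By (2.1), $F\cdot F'=e^{-\tau\Phi}(P+O(\tau^{-1}))/(rr')$. Insert this in (2.8). The term $O(e^{-\tau T})$ is absorbed by (1.2) and (4.2). This proves (1.5). \hfill$\Box$

\subsection{Proof of (1.4) and Corollary 1.1}

Let $B'=B$ and $b=a$. Apply Proposition 4.1 with $\psi=0$ and $\Gamma=\Lambda(p)$. By (2.3) and (2.4), $\|F\|_{0,D\setminus\mathcal N}=o(\|F\|_{0,D})$. Hence
\[
\cB=(2+o(1))\int_D|F|^2dx,\tag{4.3}
\]
where $|F|^2=v^2\{(2+O(\tau^{-1}))|\omega\times a|^2+O(\tau^{-2})\}$ by (2.1).

On $\Lambda(p)$ we have $\nu=-\omega$. So there is $\sigma>0$ such that $\partial D$ is $C^1$ and $\omega\cdot\nu<0$ at all boundary points with $r\le d+\sigma$. A ray from $p$ therefore cannot leave $D$ while $r\le d+\sigma$. Put
\[
Z=\int_{S^2}|\omega\times a|^2e^{-2\tau\rho}d\omega,\qquad Z_0=\int_{S^2}e^{-2\tau\rho}d\omega.
\]
Polar coordinates give
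\[
\int_D|F|^2dx=\tau^{-1}\{(1+O(\tau^{-1}))Z+O(\tau^{-2}Z_0)\}+O(e^{-2\tau(d+\sigma)}).\tag{4.4}
\]
We show that $Z$ dominates the errors. Choose $\omega_0$ with $\rho(\omega_0)=d$. By the implicit function theorem, $\rho$ is $C^1$ near its minimum point $\omega_0$. Thus $\rho=d+o(|\omega-\omega_0|)$.

Fix $L>0$. On the cap $|\omega-\omega_0|<L/\tau$ we have $e^{-2\tau(\rho-d)}\to1$ uniformly. On at least half of this cap $|\omega\times a|\ge cL/\tau$, with an absolute constant $c$. Hence $\liminf\tau^4e^{2\tau d}Z\ge cL^4$ for every $L$, that is,
\[
\tau^4e^{2\tau d}Z\to\infty.
\]
Splitting $S^2$ at $|\omega\times a|=L/\tau$ gives
\[
\tau^{-2}Z_0\le L^{-2}Z+CL^2\tau^{-4}e^{-2\tau d}.
\]
So $\tau^{-2}Z_0=o(Z)$. Now (1.4) follows from (2.8), (4.3), (4.4) and (1.2).

Formula (1.6) follows from (1.4) by dominated convergence, since $dS=d^2d\omega$ on $\Lambda(p)$. Suppose that $\partial D$ is $C^2$ near $\Lambda(p)$ and (b) holds. Near $\omega=-\nu_q$, use as a coordinate the projection $y$ of $d\,\omega$ (the vector $\omega$ multiplied by $d$) onto $T_q\partial D$. Then $\rho=d+\frac12Q_qy\cdot y+o(|y|^2)$, and the surface element of $S^2$ is $(d^{-2}+o(1))\,dy$. If $a=\pm\nu_q$, then $|\omega\times a|^2=|y|^2/d^2$. The Laplace method gives (1.3) and (1.7), by the identities
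\[
\int_{\R^2}e^{-\tau Qy\cdot y}dy=\frac\pi{\tau\sqrt{\det Q}},\qquad\int_{\R^2}|y|^2e^{-\tau Qy\cdot y}dy=\frac{\pi\operatorname{Trace}Q^{-1}}{2\tau^2\sqrt{\det Q}}.
\]
\hfill$\Box$

\medskip
\noindent{\bf Remark 4.1.} Formula (1.4) fails for some polyhedra. Take $p=0$, $a=e_1$, $q=de_3$ and
\[
D=\{x\mid|x_1|+|x_2|/\kappa<x_3-d<1\},\qquad0<\kappa\le1.
\]
The directions with $\rho<d+t$ have measure at most $C\kappa t^2$. Hence $Z\le C\kappa\tau^{-2}e^{-2\tau d}$.

The field $\tilde u$ equal to $u$ in $D$ and to $w$ in $\Omega$ belongs to $\Hc\R^3)$. It satisfies $\|\tilde u\|^2+\tau^{-2}\|\curl\tilde u\|^2=\cB$. Fix $0\le\zeta\in C_0^\infty(B_{1/4}(e_3))$ with $\zeta(e_3)>0$. Apply Green's formula on $\{x_2>0\}$ to $\tilde u$ and $\zeta(\tau(x-q))e_3$. For large $\tau$, the support of the latter field meets the plane $x_2=0$ inside $D$. Thus
\[
c\tau^{-2}e^{-\tau d}\le\int_{x_2=0}(u\cdot e_1)\,\zeta(\tau(x-q))\,dS\le C\tau^{-1/2}\cB^{1/2}.
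\]
These constants do not depend on $\kappa$, so $\tau\cB/Z\ge c/\kappa$ for large $\tau$. By (2.8), formula (1.4) would require $\tau\cB/Z\to2$. This is false for small $\kappa$.

\section{Proof of Theorem 1.3 and Corollary 1.2}

\subsection{Proof of Theorem 1.3}

Both upper bounds follow from (2.9). For the lower bound we find a small receiver inside $B'$ for which (1.5) has no cancellation.

The open spheroid $\{\Phi<\ell\}$ is convex, contains $p$ and $p'$, and misses $\overline D$. Take $q\in\Lambda(p,p')$ and a small $\varepsilon>0$. Let $p_1\in[p',q]$ satisfy $|p_1-p'|=\eta'-\varepsilon$. Choose a ball $B_1\subset B'\cap\{\Phi<\ell\}$ centred at $p_1$, of radius at most $\varepsilon$. For every $p''\in B_1$,
\[
[p,p'']\cap\overline D=\emptyset,\qquad\ell(p'')\le\ell-\eta'+2\varepsilon.
\]

Suppose that $p''\in B_1$ and that some $x\in\Lambda(p,p'')$ lies on the axis $p+\R a$. Then $x$ is the first point of $\overline D$ on one of the two half-axes, so there are at most two such $x$. By the law of reflection, $p''$ lies on the line through $x$ with direction $\omega-2(\omega\cdot\nu_x)\nu_x$. Choose $p_2\in B_1$ off these two lines. Then any $q_2\in\Lambda(p,p_2)$ is off the axis.

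Move $p_2$ slightly towards $q_2$, to a point $p_3\in B_1$. For $x\in\overline D$,
\[
|x-p|+|x-p_3|\ge\ell(p_2)-|p_2-p_3|.
\]
Equality requires that $x\in\Lambda(p,p_2)$ and that $x$ lie on the ray from $p_2$ through $q_2$. Hence $\Lambda(p,p_3)=\{q_2\}$.

Evaluate $\omega$ and $\omega'$ at $q_2$, with $p_3$ in the role of $p'$. Then $e=a-(a\cdot\omega)\omega\ne0$ and $\omega\cdot\omega'>-1$. Choose an orthonormal basis $k,\ \omega\times k$ of $\omega^\perp$ with $k\perp\omega'$. Write $e=\alpha k+\beta\,\omega\times k$ and set $b=(\alpha k+\beta\,\omega'\times k)/|e|$. A direct computation gives
\[
P(q_2)=(1+\omega\cdot\omega')|e|>0.
\]

Let $B''\subset B_1$ be a ball of radius $\eta''$ centred at $p_3$. For small $\varepsilon$ we have $T>\ell(p_3)-\eta-\eta''$. The integrals in (1.5) concentrate at $q_2$, so (4.2) gives, for large $\tau$,
\[
I(\tau;B'',b)\ge c\tau^{-3}\tf^{\,2}e^{-\tau(\ell(p_3)-\eta)}.
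\]
On the other hand, $|I(\tau;B'',b)|\le C\tau\|W-V\|_{L^2(B')}$. By (1.2),
\[
\liminf_{\tau\to\infty}\tau^{-1}\log\|W-V\|_{L^2(B')}\ge-(\ell-\eta-\eta')-2\varepsilon.
\]
Let $\varepsilon\to0$. \hfill$\Box$

\subsection{Proof of Corollary 1.2}

Let $q\in\Lambda(p,p')$. The smooth function $|q-p|+|q-\cdot\,|$ touches $\ell$ from above at $p'$. If $\ell$ is differentiable there, it follows that $q=p'+tn$ with $t=|q-p'|$. Solving $|p'+tn-p|=\ell-t$ for $t$ gives (1.8).

Conversely, let $\Lambda(p,p')=\{q\}$. The minimizers $q_k$ for $p'+k$ tend to $q$ as $k\to0$. The increment $\ell(p'+k)-\ell(p')$ lies between $|q_k-p'-k|-|q_k-p'|$ and $|q-p'-k|-|q-p'|$. So $\ell$ is differentiable at $p'$.

Now let $\partial D$ be $C^2$, $q\in\Lambda(p)$ and $0<s<\eta$. For $y\in\partial D$ near $q$, put
\[
p'(y)=y+(d-s)\{\omega_y-2(\omega_y\cdot\nu_y)\nu_y\},\qquad\omega_y=\frac{y-p}{|y-p|}.
\]
This point depends continuously on $y$. We have $p'(q)=p+s\omega_q$ and $\ell(p'(q))=2d-s$, so $p'(q)\in B_T$. By construction, $y$ is a critical point of $\Phi|_{\partial D}$ when $p'=p'(y)$.

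For $p'=p'(q)$, the point $q$ is the only minimizer (Section 3). Writing $\Phi=2r+(r'-r)$, we see that its Hessian there is
\[
2Q_q+\Big(\frac1{d-s}-\frac1d\Big)\mathrm{Id}>0.
\]
Hence, for $p'$ near $p'(q)$, the function $\Phi|_{\partial D}$ is strictly convex on a fixed coordinate disc about $q$, and this disc contains all its minimizers. So $\Lambda(p,p'(y))=\{y\}$ for $y$ near $q$, and $y=q(p'(y))$. \hfill$\Box$

\section{Proof of Theorem 1.4}

Let $U_j=(E_j,H_j)$, extended by zero to $t<0$. We use two tools.

\begin{lemma}
Let $U$ be a distribution solution of the wave equation in $O\times\,]-\infty,T[$, and let $t_0\le T$. Suppose that $U$ vanishes for $t<t_0$ on a neighbourhood of $x\in O$. Let $y$ be joined to $x$ by a polygonal path in $O$ of length $L$. Then, for each $t_1<t_0-L$, $U$ vanishes for $t<t_1$ on a neighbourhood of $y$.
\end{lemma}

\begin{proof}
We use Holmgren's theorem in the form of \cite[Theorem 8.6.8]{Ho}. It says that, for open convex sets $\mathcal X_1\subset\mathcal X_2$, a solution in $\mathcal X_2$ that vanishes in $\mathcal X_1$ is zero, provided that every characteristic hyperplane meeting $\mathcal X_2$ meets $\mathcal X_1$.

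If $B_R(x)\subset O$, take $\mathcal X_2=\{(\xi,t)\mid|\xi-x|<R,\ t+|\xi-x|<t_0\}$. Take for $\mathcal X_1$ its intersection with a thin cylinder about $\xi=x$. This proves the lemma for $y\in B_R(x)$. Iterate along the path.
\end{proof}

The second tool is the energy identity. Let $U=(E,H)$ solve the Maxwell system on an open set $O$, with current $J$ and zero initial data. Let $\alpha(x,t)\ge0$ be bounded and locally Lipschitz, with bounded derivatives. Suppose that for each $t$
\[
\int_O\nabla\cdot(\alpha E\times H)\,dx=0.\tag{6.1}
\]
Then
\[
\frac12\int_O\alpha|U|^2dx\,\Big|_{t}=\int_0^t\!\!\int_O\Big\{\frac12\partial_t\alpha\,|U|^2+\nabla\alpha\cdot(E\times H)+\alpha J\cdot E\Big\}dx\,dt.\tag{6.2}
\]
Consequently $\alpha U=0$ if $\alpha J=0$ and $\partial_t\alpha+|\nabla\alpha|\le0$ almost everywhere on $\{U\ne0\}$. Note that $g_O$ is locally $1$-Lipschitz where it is finite.

\subsection{Equal data give equal sets}

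Put $O=\Omega_1\cap\Omega_2$ and $g=g_O$.

\medskip
\noindent{\it Step 1.} The equations give $H_1=H_2$ on $B\times\,]0,T[$. The two components of $U_1-U_2$ are divergence free, so they solve the wave equation in $O\times\,]-\infty,T[$. By Lemma 6.1, $U_1=U_2$ on $\{t+g<T\}$.

\medskip
\noindent{\it Step 2.} We claim that (6.1) holds for $U_1$ on $O$ whenever $\alpha(\cdot,t)$ vanishes outside $\{g<T-t\}$. This needs proof because $O$ may be irregular.

Near $\partial D_j$, both $E_j$ and $H_j=-\curl\int_0^tE_j\,dt$ are divergence free and have square integrable curl. Also $\nu\times E_j=0$ and $\nu\cdot H_j=0$. On a bounded $C^{1,1}$ domain, an $L^2$ field with curl and divergence in $L^2$ and either boundary condition belongs to $H^1$ \cite[Theorems 2.9 and 2.12]{ABDG}. After a cut-off, $U_j$ is therefore $H^1$ near $\partial D_j$.

Let $d_j=\dist(\cdot,D_j)$. The function $k_j=\nabla d_j\cdot(E_j\times H_j)$ is $W^{1,1}$ near $\partial D_j$ and has zero trace. By Poincar\'e's inequality,
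\[
\varepsilon^{-1}\int_{0<d_j<2\varepsilon}|k_j|\,dx\le C\int_{0<d_j<2\varepsilon}|\nabla k_j|\,dx\to0\qquad(\varepsilon\to0).
\]
Put $\chi_j=\min\{1,\max(d_j/\varepsilon-1,0)\}$. The field $\chi_1\chi_2\alpha E_1\times H_1$ has compact support in $O$, so its divergence has integral zero. In the term containing $\nabla\chi_j$, Step 1 lets us replace $U_1$ by $U_j$. That term therefore tends to zero, and the claim follows.

\medskip
\noindent{\it Step 3.} Take $\alpha=\max\{\min(g,T-g)-t,0\}$. This weight vanishes on $B$, so (6.2) gives $U_1=0$ where $t<\min(g,T-g)$.

Next fix $t_0<T/2$. Take $\alpha=\phi(g)$, where $\phi$ is Lipschitz, $0\le\phi\le1$, $\phi=1$ on $[0,t_0]$ and $\phi=0$ on $[T/2,\infty]$. For $t<t_0$ we have just shown that $U_1=0$ where $\nabla\alpha\neq0$. So (6.2), on $O$ and on $\Omega_1$, gives
\[
\frac12\int_O\alpha|U_1(t)|^2dx=\int_0^t\!\!\int_Bf\,a\cdot E_1\,dx\,dt=\frac12\int_{\Omega_1}|U_1(t)|^2dx.
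\]
Hence $U_1=0$ on $\Omega_1\cap D_2$ for $t<T/2$.

\medskip
\noindent{\it Step 4.} Suppose that $x\in M(\Omega_1)\cap D_2$. Join $B$ to $x$ in $\Omega_1$ by a path of length $L<T/2$, and fix $0<\kappa<T/2-L$. Take a point $y$ on the path after its last visit to $\overline B$, with
\[
0<\dist(y,B)<\min\{\kappa,\dist(D_1,B)\}.
\]
The field $U_1$ solves the wave equation outside $\overline B$. By Step 3 and Lemma 6.1, it vanishes for $t<\kappa$ on a small ball $B_0$ centred at $y$. So, for the obstacle $D_1$, $\|W\|_{L^2(B_0)}=O(e^{-\tau\kappa})$. Then (2.10) gives
\[
\|V\|_{L^2(B_0)}=O(e^{-\tau\kappa}+e^{-\tau\dist(D_1,B)}).
\]
But (1.2), (2.2) and (2.3) give $\|V\|_{L^2(B_0)}\ge c\tau^{-\gamma-2}e^{-\tau\dist(y,B)}$, a contradiction.

The open set $M(\Omega_1)$ thus misses $D_2$, and so lies in $\Omega_2$. Every path from $B$ in $\Omega_1$ of length less than $T/2$ stays in $M(\Omega_1)$. Hence $M(\Omega_1)\subset M(\Omega_2)$. Symmetry gives equality.

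\subsection{Equal sets give equal data}

On $M=M(\Omega_1)=M(\Omega_2)$, the functions $g_{\Omega_1}$ and $g_{\Omega_2}$ coincide; call them $g$. Identity (6.2) on $\Omega_j$, with $\alpha=\max\{\min(g_{\Omega_j},T)-t,0\}$, shows that $U_j=0$ where $t<g_{\Omega_j}$.

Let $\varepsilon>0$ be small. Let $\phi\ge0$ be Lipschitz, equal to $1$ on $[0,T/2-\varepsilon]$ and to $0$ beyond $(T-\varepsilon)/2$. Approximating $E_j$ by fields in $C_0^\infty(\Omega_j)^3$ shows that $\phi(g)E_j\in\Hz M)$. So (6.1) holds for $U_1-U_2$ on $M$, with
\[
\alpha=\phi(g)\max(T-2\varepsilon-t-g,0).
\]
Where $g\ge T/2-\varepsilon$ and $t<T-2\varepsilon-g$, we have $t<g$, so $U_1-U_2=0$. Elsewhere $\partial_t\alpha+|\nabla\alpha|\le0$ almost everywhere. The difference has no source, so (6.2) gives $U_1=U_2$ on $B\times\,]0,T-2\varepsilon[$. Let $\varepsilon\to0$. \hfill$\Box$

\section{Concluding remarks}

The surface near the first reflector has been obtained explicitly from the same wave, and the same observation time, that give the distance in \cite{IEM}. The following questions are not settled here.

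$\bullet$ Theorem 1.4 determines all of $M(\Omega)$, while Corollary 1.2 constructs only first reflection points. An indicator function that reaches the shadowed part is still missing.

$\bullet$ Theorem 1.2 gives no rate of convergence. Under (a)--(c), \cite{IEM} obtains (4.3) with relative error $O(\tau^{-1/2})$. The best rate for a given modulus of continuity of $\nu$ remains to be found.

$\bullet$ For Lipschitz obstacles we have a bistatic lower bound only when $p$, $p'$ and the reflection point are collinear. We do not know whether Theorem 1.3 holds for them in general.

$\bullet$ We have treated only perfect conductors. It is natural to ask whether the reflection of Section 4 also removes (a)--(c) from \cite{IA}.

\end{document}
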